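\documentclass[nofootinbib,notitlepage,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Minimally coupled fermions in teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Noether identities of the teleparallel equivalent of general
relativity are usually held to exclude a Dirac field coupled without
the Levi-Civita spin connection. We prove that they do not. The
conditions they impose become equations for the tetrad, and the
theory has one degree of freedom more than Einstein-Dirac theory. Its
local Cauchy problem is solvable for all non-characteristic analytic
data. For every non-zero mass it is well posed and causal on a
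non-empty open set of smooth data, although hyperbolicity fails on
other solutions.
\end{abstract}

\maketitle

\section{Introduction}

A source that breaks a gauge symmetry does not always lead to a
contradiction. Maxwell equations $\partial_\mu F^{\mu\nu}=j^\nu$
require $\partial_\nu j^\nu=0$, since their left-hand side is
identically divergenceless. For the current $j^\nu=-M^2A^\nu$, which
comes from a term that is not gauge invariant, this requirement reads
\begin{equation}
\partial_\nu A^\nu=0\ .\label{proca}
\end{equation}
It is an equation for the part of the potential that was formerly
pure gauge. To see that it does not overdetermine the field, one
solves $(\Box+M^2)A^\nu=0$ and notes that $\partial_\nu A^\nu$ obeys
a homogeneous wave equation. Thus Eq.~(\ref{proca}) only restricts
the initial data, and one obtains Proca theory with its three degrees
of freedom (dof). The identity alone could not settle whether the
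coupling is admissible; the Cauchy problem had to be examined.

The same question arises in the teleparallel equivalent of general
relativity (TEGR). Its action changes by a boundary term under local
Lorentz transformations of the tetrad, so its dynamical equations are
identically symmetric. The \textit{minimally coupled} Dirac
Lagrangian, which has no Levi-Civita spin connection, is only
globally Lorentz invariant. It provides the canonical energy-momentum
tensor $\mathfrak{T}_{\mu\nu}$ as the source, and the six conditions
\begin{equation}
\mathfrak{T}_{[\mu\nu]}=0\label{sym}
\end{equation}
do not follow from the Dirac equation (cf.\ Ref.~\cite{Hayashi}).
Obukhov and Pereira concluded that this coupling is inconsistent
\cite{OP1,OP2}, and Leclerc \cite{Leclerc} related the difficulty to
the indeterminacy of the tetrad \cite{Kop}. Ferraro \cite{Ferraro}
analyzed it by means of Noether's second theorem. He concluded that
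matter must share every gauge symmetry of gravity, and that the
canonical Dirac tensor cannot be a source of TEGR. Recently Brezina
and Kr\v{s}\v{s}\'ak \cite{BK} argued that the Noether identities
single out the Levi-Civita coupling.\footnote{That coupling
reproduces Einstein-Dirac theory, and its consistency is well known
\cite{AGP,Maluf,OP2}. It is not the one studied here.}

We will prove that minimal coupling does have a consistent Cauchy
problem. Equation (\ref{sym}) is kept in full, no symmetry is
assumed, and no approximation is made. The initial data are subject
to the four Einstein constraints and to just four more. Every
non-characteristic analytic solution of these constraints determines
the spinor and \textit{the whole tetrad}, up to diffeomorphisms. On
an explicit open set the same holds for smooth data, with continuous
dependence and causal propagation. The idea that former gauge modes
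can take care of a Noether condition is known from gravity with
background fields \cite{Bluhm,BluhmSehic} and from massive gravity
\cite{DMZ,DSWZ,KW}. To our knowledge it has not been shown to work
for the present system, where it could fail through further
integrability conditions.

Section \ref{II} rewrites the dynamical equations in variables
adapted to the spinor. Section \ref{III} finds a symmetric structure
for the modes that do not obey wave equations. Section \ref{IV}
solves the constraints. Sections \ref{V} and \ref{VI} prove existence
and uniqueness. Section \ref{VII} shows that the hypotheses can be
met and examines their limits. The conclusions are in Section
\ref{VIII}.

\section{Dirac field in TEGR}\label{II}

Let $E^a$ be the tetrad, $e_a$ its dual basis, $E=\det[E^a_\mu]$ and
$\eta_{ab}=\mathrm{diag}(1,-1,-1,-1)$. Up to a divergence, the
Lagrangian is
\begin{equation}
L=-\frac{E\,R}{2\kappa}+L_D\ ,\qquad
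L_D=E\left[\mathrm{Re}\,(i\,\overline\psi\gamma^a e_a^\mu
\partial_\mu\psi)-m\,\overline\psi\psi\right],\label{L}
\end{equation}
where $R$ is the Levi-Civita curvature scalar and the components of
$\psi$ are complex numbers.\footnote{$L_D$ is the real part of the
Lagrangian in Ref.~\cite{Ferraro}. Its Euler-Lagrange equation is
$i\gamma^a(e_a^\mu\partial_\mu+\frac12\nabla_\mu e_a^\mu)\psi=m\psi$,
with $\nabla$ the Levi-Civita derivative. We impose no condition on
$\nabla_\mu e^\mu_a$.}

We work where $\overline\psi\psi$ and $\overline\psi\gamma_5\psi$ do
not both vanish. There the spinor has the polar form
\cite{Takabayasi,Hestenes}
\begin{equation}
\psi=\sqrt{2\rho}\;e^{-i\beta\gamma_5/2}\,U\,\psi_0\ ,\qquad
U^{-1}\gamma^aU=\Lambda^a{}_b\,\gamma^b\ ,\qquad \rho>0\ .
\end{equation}
Here $U$ represents the proper orthochronous Lorentz transformation
$\Lambda$, and $\psi_0=(1,0,0,0)^T$ in the Dirac representation.
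Define a second orthonormal coframe by $E^a=\Lambda^a{}_b\theta^b$.
Its dual basis is $u_a$, and
$\vol=\theta^0\wedge\theta^1\wedge\theta^2\wedge\theta^3$. The
passage from $(E^a,\psi)$ to the 24 variables
$\Phi=(\theta^a,\rho,\beta,\Lambda)$ is a local change of coordinates
in field space.

From now on frame components refer to $\theta^a$. The indices $i,j,l$
take the values $0,1,2$, while $I,J$ take the values $1,2,3$. We put
$\epsilon_{012}=\epsilon^{012}=1$ and
$(A\times B)_i=\epsilon_{ijl}A^j\wedge B^l$. In terms of
$\omega=\Lambda^{-1}d\Lambda$, introduce the 1-forms
\begin{equation}
A^i=\tfrac12\,\epsilon^{ijl}\omega_{jl}\ ,\qquad A^3=d\beta\ ,\qquad
B^i=\omega^i{}_3\ ,
\end{equation}
with components $A_a=A_{ab}\theta^b$ and $B_i=B_{ib}\theta^b$. The
identity $d\omega+\omega\wedge\omega=0$ becomes
\begin{equation}
dA^i=\tfrac12(A\times A-B\times B)^i\ ,\qquad
dB^i=(A\times B)^i\ .\label{MC}
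\end{equation}
We have $U^{-1}dU=\frac14\omega_{ab}\gamma^a\gamma^b$ and
$\overline\psi_0\gamma^a\gamma_5\psi_0=\delta^a_3$. Also, the only
independent non-zero component of
$i\overline\psi_0\gamma^{[a}\gamma^b\gamma^{c]}\psi_0$ is the $012$
component, which equals 1. Hence
$\mathrm{Re}(i\overline\psi\gamma^ad\psi)=\rho\,\Lambda^a{}_bA^b$ and
$\overline\psi\psi=2\rho\cos\beta$, so that
\begin{equation}
L_D=E\,\rho\,\cT\ ,\qquad \cT:=A^a(u_a)-2m\cos\beta\ .
\end{equation}

A general variation of $\Phi$ is described by a symmetric $h_{ab}$,
an antisymmetric $\sigma_{ab}$, and functions $r,\alpha^a,\phi^i$:
\begin{gather}
\delta\theta^a=(\tfrac12h^a{}_b+\sigma^a{}_b)\,\theta^b\ ,\qquad
\delta\rho=\rho\,r\ ,\qquad\delta\beta=\alpha^3\ ,\nonumber\\
\delta A^i=(d\alpha-A\times\alpha+B\times\phi)^i\ ,\qquad
\delta B^i=(d\phi-A\times\phi-B\times\alpha)^i\ .\label{var}
\end{gather}
The pair $(\alpha^i,\phi^i)$ is formed from
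$\Lambda^{-1}\delta\Lambda$ as $(A^i,B^i)$ is formed from $\omega$.
Up to a divergence,
\begin{equation}
\frac{\delta L}{E}=\frac{h^{ab}\cE_{ab}}{2\kappa}
+\rho\left[(r+\tfrac12h^a{}_a)\,\cT+\sigma^{ab}A_{ab}
-\alpha^a\cD_a+\epsilon^{ijl}(A_{ij}\alpha_l-B_{ij}\phi_l)\right],
\label{dL}
\end{equation}
where
\begin{equation}
\cE_{ab}=G_{ab}-\kappa\rho A_{(ab)}\ ,\qquad
\cD=\cD_a\theta^a=\rho^{-1}\nabla_\mu(\rho\,u_a^\mu)\,\theta^a
-2m\sin\beta\;\theta^3\ .
\end{equation}
The antisymmetric parts $A_{[ab]}$ and $B_{[ij]}$ are encoded in the
forms
\begin{equation}
\cS=A_a\wedge\theta^a\ ,\qquad
\cB=\theta^i\wedge B_i\wedge\theta^3\ .
\end{equation}
The complete set of dynamical equations is therefore
\begin{equation}
\cE=0\ ,\qquad \cS=0\ ,\qquad\cT=0\ ,\qquad\cD=0\ ,\qquad\cB=0\ .
\label{eom}
\end{equation}
On-shell $\mathfrak{T}_{ab}=\rho A_{ab}$, and $\cS=0$ is
Eq.~(\ref{sym}).

Because of Eq.~(\ref{MC}), the forms
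\begin{align}
d\cS&=\tfrac12(A\times A-B\times B)_i\wedge\theta^i
-A_a\wedge d\theta^a\ ,\nonumber\\
d\cB&=B_i\wedge d(\theta^i\wedge\theta^3)
-(A\times B)_i\wedge\theta^i\wedge\theta^3\label{hidden}
\end{align}
contain no second derivatives. Their vanishing gives five hidden
first-order equations.\footnote{$\cS=0$ resembles the symmetric
vielbein condition of massive gravity, with $\rho A^a$ as the
reference vielbein. Differentiating that condition is a known source
of constraints there \cite{DMZ,DSWZ}.} We collect all the first-order
expressions in
\begin{equation}
\cC(\Phi,\partial\Phi)=(\cS,\ \cT,\ \cD,\ \cB,\ d\cS,\ d\cB)\ ,
\end{equation}
which has $6+1+4+3+4+1=19$ frame components. A \textit{jet} is a set
of values of $(\Phi,\partial\Phi)$ at one point, and it is
\textit{admissible} if $\cC=0$. The symbol $O(\dots)$ with field
arguments will denote a linear combination of their components with
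smooth coefficients. In this notation, the Noether identity obtained
by inserting a diffeomorphism in Eq.~(\ref{dL}) has the form
\begin{equation}
\nabla^\mu\cE_{\mu\nu}=O(\cC,\partial\cC)\ .\label{noether}
\end{equation}

\section{Lorentz modes}\label{III}

The fifteen modes $(h,r,\alpha)$ will turn out to obey wave
equations. The difficulty lies in the other nine, $z=(\sigma,\phi)$,
which we call Lorentz modes. Let $h=r=\alpha=0$, and write
$\sigma^a=\sigma^a{}_b\theta^b$ and $\phi=\phi_i\theta^i$. Equation
(\ref{var}) gives $\delta\cS=H$ and
$\delta\cB=Y-d(\phi\wedge\theta^3)$, where
\begin{align}
H&=A_a\wedge\sigma^a+(B\times\phi)_i\wedge\theta^i\ ,\nonumber\\
Y&=\phi_i\,T^i\wedge\theta^3-\phi\wedge d\theta^3
-B_i\wedge(\sigma^i\wedge\theta^3+\theta^i\wedge\sigma^3)\ ,
\label{HY}
\end{align}
and $T^i=d\theta^i-(A\times\theta)^i+B^i\wedge\theta^3$ is the
Weitzenb\"ock torsion. Both $H$ and $Y$ are algebraic in $z$. Let a
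hat denote the principal symbol on these modes, obtained by keeping
the terms with $\partial_\mu z$ and replacing $\partial_\mu$ with a
covector $k_\mu$. Then $\hat\cS=\hat\cT=0$, and
\begin{equation}
\hat\cD=\sigma_{ab}k^b\theta^a\ ,\qquad
\widehat{d\cS}=k\wedge H\ ,\qquad
\hat\cB=-k\wedge\phi\wedge\theta^3\ ,\qquad
\widehat{d\cB}=k\wedge Y\ .\label{symbol}
\end{equation}
We call $k$ \textit{singular} if all these vanish for some $z\neq0$.

To display the structure of $H$ and $Y$, define a vector $w$ and a
symmetric matrix $q$ by
\begin{equation}
i_w\vol=\theta^3\wedge d\theta^3\ ,\qquad
q^{ij}\,\vol=\theta^{(i}\wedge T^{j)}\wedge\theta^3\ .\label{wq}
\end{equation}
Note that $\theta^3(w)=0$. With
$\langle\sigma',H\rangle=\frac12\sigma'^{ab}H_{ab}$ one has
\begin{equation}
\langle\sigma',H\rangle=A(\sigma',\sigma)
+\epsilon_{ijl}B^i{}_b\,\sigma'^{jb}\phi^l\ ,\qquad
A(\sigma',\sigma):=A_{cb}\,\sigma'^{bd}\sigma^c{}_d\ ,\label{Hc}
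\end{equation}
and $A(\sigma',\sigma)$ is symmetric up to $O(\cS)$. The 3-form $Y$
is determined by three observations. First,
$\theta^3\wedge Y=\phi(w)\vol+\cB\wedge\sigma^3$. Second, the part of
$Y$ containing $\sigma$ is the variation of $\cB$ under
$\delta u_j=\sigma_j{}^bu_b$. Up to $O(\cB)$, it can be read from
$\theta^l\wedge\cB=\epsilon^{ijl}B_i(u_j)\vol$. Third, the
coefficient of $\phi_j$ in $\theta^l\wedge Y$ has symmetric part
$q^{lj}\vol$. Its antisymmetric part is cancelled by adding
$\mu\wedge\phi\wedge\theta^3$ to $Y$, for a unique
$\mu=\mu_i(\Phi,\partial\Phi)\theta^i$. Thus
\begin{equation}
k\wedge(Y+\mu\wedge\phi\wedge\theta^3)
=[k(\mathbf J)+k_3\,\phi(w)]\,\vol+O(\cB)\ ,\qquad
\mathbf J=(q^{lj}\phi_j+\epsilon^{ijl}B_{ib}\,\sigma_j{}^b)\,u_l\ .
\label{Yc}
\end{equation}

Equation (\ref{symbol}) contains twelve expressions for nine
unknowns. Given a timelike vector $v$ with $\theta^3(v)=0$, we select
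the $3+3+2+1=9$ combinations
\begin{equation}
P=\pi\,\cC:=(\,i_v\,d\cS,\ \ i_v{*\cD},\ \ i_v\cB,\ \
d\cB+\mu\wedge\cB\,)\ .\label{P}
\end{equation}
Each of the 3-forms $F=\widehat{d\cS},\ {*\hat\cD},\ \hat\cB$
satisfies $k\wedge F=0$, and hence $k(v)F=k\wedge i_vF$.
Consequently,
\begin{equation}
k(v)\neq0\ \text{ and }\ k\ \text{ not singular}
\quad\Longrightarrow\quad \hat P(k)\ \text{ is invertible}\ .
\label{inv}
\end{equation}

The choice $v=w$, available when $w$ is timelike, makes these nine
equations symmetric. Let $H'$ and $\mathbf J'$ correspond to a second
mode $z'$, and form
\begin{equation}
\langle\sigma',i_w\,d\cS\rangle+(i_wH')^a\,\cD_a
+\phi'(w)\,\frac{d\cB+\mu\wedge\cB}{\vol}+\cB(w,\mathbf J',u_3)\ .
\label{comb}
\end{equation}
Since $i_wH'$ is orthogonal to $w$, this depends on $\cC$ only
through $P$. It therefore equals $z'\cdot\mathsf{L}P$ for a
$9\times9$ matrix $\mathsf{L}(\Phi,\partial\Phi)$. On inserting
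Eq.~(\ref{symbol}), its four terms become, in order,
\begin{gather*}
k(w)\langle\sigma',H\rangle-\langle\sigma',k\wedge i_wH\rangle\ ,
\qquad -\langle\sigma,k\wedge i_wH'\rangle\ ,\\
\phi'(w)[k(\mathbf J)+k_3\phi(w)]+O(\cB)\ ,\qquad
\phi(w)k(\mathbf J')-k(w)\phi(\mathbf J')\ .
\end{gather*}
By Eqs.~(\ref{Hc}) and (\ref{Yc}), the terms containing $B$ cancel in
$\langle\sigma',H\rangle-\phi(\mathbf J')$. Hence
$z'\cdot\mathsf{L}\hat P(k)z=Q_k(z',z)+O(\cB)$, where
\begin{align}
Q_k(z',z)={}&k(w)\left[A(\sigma',\sigma)-q^{ij}\phi'_i\phi_j\right]
-\langle\sigma',k\wedge i_wH\rangle
-\langle\sigma,k\wedge i_wH'\rangle\nonumber\\
&+\phi'(w)\,k(\mathbf J)+\phi(w)\,k(\mathbf J')
+k_3\,\phi(w)\,\phi'(w)\ .\label{Q}
\end{align}
So \textit{the matrix $\mathsf{L}\hat P(k)$ is symmetric up to
$O(\cS,\cB)$}.\footnote{$Q_k$ is an energy current with multiplier
$w$, in the spirit of Ref.~\cite{Christodoulou}. Here the multiplier
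is dictated by the term $k_3\phi(w)$ in Eq.~(\ref{Yc}).}

Let $n$ be a unit timelike covector. An admissible jet will be called
\begin{itemize}
\item \textit{regular} if $n$ is not singular;
\item \textit{hyperbolic} if $w$ is timelike, $Q_n$ is definite, and
no null $k\ne0$ is singular;
\item \textit{causal} if $w$ is timelike and $Q_k$ is definite for
every timelike or null $k\neq0$.
\end{itemize}
These are open conditions. Each implies the preceding one, because
$Q_k$ is degenerate when $k$ is singular.

\section{Initial data}\label{IV}

A bar over a form or over the metric will denote its pull-back to a
spacelike hypersurface $\Sigma$. The data are $\bar E^a$, $\psi$ and
the extrinsic curvature $K_{IJ}$, or equivalently
$(\bar\theta^a,\rho,\beta,\Lambda,K)$. They determine the metric
$\bar g=\eta_{ab}\bar\theta^a\bar\theta^b$, and also the future unit
normal through $n_a\bar\theta^a=0$. Equations (\ref{eom}) imply the
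eight constraints
\begin{gather}
\bar\cS=0\ ,\qquad\bar\cB=0\ ,\label{c1}\\
G_{\mu\nu}n^\mu n^\nu=\kappa\rho\,(2m\cos\beta
-\bar g^{IJ}\bar A_{aI}\bar\theta^a_J)\ ,\qquad
G_{\mu I}n^\mu=\kappa\rho\,n_a\bar A^a_I\ ,\label{c2}
\end{gather}
where the left-hand sides of Eq.~(\ref{c2}) are the Gauss-Codazzi
expressions in $(\bar g,K)$.

For $k=n$, the equations $\hat\cD=\hat\cB=0$ define the
four-dimensional space
\begin{equation}
\mathcal N=\{(\sigma,\phi):\ \sigma_{ab}n^b=0\ ,\ \
\phi_i=s\,n_i\ ,\ \ s\in\mathbb R\}\ .
\end{equation}
Thus $n$ is non-singular exactly when the $4\times4$ linear map
\begin{equation}
\mathcal N\ni z\ \longmapsto\ (\bar H,\bar Y)\label{reg}
\end{equation}
is invertible. This condition involves the data alone, and we call
the data regular if it holds.

\bigskip

Regular data obeying Eq.~(\ref{c1}) determine an admissible jet at
each point of $\Sigma$. To see it, use coordinates in which $\Sigma$
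is $t=0$, with $g_{00}=1$, $g_{0I}=0$ and
$\Gamma_\mu:=g_{\mu\lambda}g^{\nu\tau}\Gamma^\lambda_{\nu\tau}=0$ on
$\Sigma$, where $\Gamma^\lambda_{\nu\tau}$ are the Christoffel
symbols. Then $\Phi$ and $\partial_tg_{\mu\nu}$ are known. Fourteen
velocities remain, along $(r,\alpha,z)$.

The expression $\cC$ is affine in these velocities, because in the
wedge products of Eq.~(\ref{hidden}) each one comes with a factor
$dt$. Five of its nineteen components, namely $\bar\cS$, $d\bar\cS$
and $\bar\cB$, vanish whatever the velocities are. We are left with
fourteen linear equations for fourteen unknowns. In the associated
homogeneous system, $\cS$ and $\cT$ give $n_{[a}\alpha_{b]}=0$ and
$n^a\alpha_a=0$, so $\alpha=0$. Next, $\cD$ gives
$r\,n_a+\sigma_{ab}n^b=0$, so $r=0$. What remains is the vanishing of
(\ref{symbol}) for $k=n$, which implies $z=0$. Hence there is exactly
one solution. We call the data hyperbolic or causal if the resulting
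jets are so.

\bigskip

Conversely, \textit{every regular admissible jet arises from local
analytic data that satisfy all eight constraints}. Take any analytic
fields having that jet at $x=0$, and restrict them to an analytic
hypersurface with normal $n$ there. We correct these data in three
steps. None of them changes $K(0)$, or the values and first
derivatives of the other data at $x=0$.

First, change $(\Lambda,\beta)$ with parameters $(\alpha,\phi)$ that
are homogeneous quadratic polynomials in $x$. Up to second order in
$x$, this adds $d(\alpha_a\bar\theta^a)$ to $\bar\cS$ and
$-d(\bar\phi\wedge\bar\theta^3)$ to $\bar\cB$. The linear Taylor term
of $\bar\cS$ is closed, since $d\cS(0)=0$, so $\alpha$ can cancel it.
The linear term of $\bar\cB$ can be cancelled by $\phi$: in
coordinates with $\bar\theta^3(0)=dx^3$, take
$\bar\phi\wedge\bar\theta^3=f\,dx^2\wedge dx^3$ to leading order,
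with a suitable quadratic $f$. Now $\bar\cS$ and $\bar\cB$ vanish at
$x=0$ together with their first derivatives.

Second, apply the finite transformations generated by $\mathcal N$,
\begin{equation}
\bar\theta\to e^{\sigma}\bar\theta\ ,\qquad
\Lambda\to\Lambda\,e^{s\,b}\ ,
\end{equation}
where $\sigma_{ab}n^b=0$ and $b$ is the Lorentz generator with
$b^i{}_3=n^i$, $b^i{}_j=0$. They preserve $n_a$. No derivative of
$\sigma$ enters Eq.~(\ref{c1}). The derivative of $s$ appears only in
the term $n_i\,ds$ of $\bar B_i$, which drops out of $\bar\cB$
because $n_i\bar\theta^i=-n_3\bar\theta^3$. Thus Eq.~(\ref{c1})
becomes a set of four equations for $(\sigma,s)$ without derivatives,
whose Jacobian is the map (\ref{reg}). The implicit function theorem
gives an analytic solution. By the first step, it vanishes at $x=0$
together with its first derivatives.

Third, let $\bar g_0$ and $K_0$ be the data so obtained, and put
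\begin{equation}
\bar\theta^a\to\Omega\,\bar\theta^a\ ,\qquad
K-\bar g\,\mathrm{tr}_{\bar g}K
=K_0-\bar g_0\,\mathrm{tr}_{\bar g_0}K_0+\pounds_V\bar g_0\ .
\end{equation}
This preserves Eq.~(\ref{c1}). Equations (\ref{c2}) become a
second-order system for the function $\Omega$ and the vector $V$. Its
principal parts are non-zero multiples of $\Delta\Omega$ and
$\Delta V+\mathrm{grad}\,\mathrm{div}V$, so every surface is
non-characteristic. The Cauchy-Kovalevskaya theorem solves it with
$\Omega=1$, $V=0$ and zero first derivatives on a plane through
$x=0$. Since the velocities are unique, the jet determined by the
final data is the given one, up to a change of coordinates.

These steps also show that the eight constraints are independent. The
data consist of $12+8+6=26$ functions. Once we know that there are no
further constraints or gauge symmetries, the usual count leaves
$26-8-4=14$ functions after removing the diffeomorphisms. This means
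\textit{seven} dof, whereas Einstein-Dirac theory has $2+4=6$.

\section{Reduced equations}\label{V}

We will twice meet a system of the form
\begin{equation}
\Box X=N^\mu\partial_\mu Z+F\ ,\qquad M^\mu\partial_\mu Z=W\ ,\qquad
\Box:=g^{\mu\nu}\partial_\mu\partial_\nu\ .\label{model}
\end{equation}
The Lorentzian metric $g$ and the matrices $N^\mu,M^\mu$ depend
smoothly on $(x,X)$, while $F$ and $W$ depend smoothly on
$(x,X,\partial X,Z)$. The data $(X,\partial_tX,Z)$ are given on a
spacelike hypersurface with normal $n$. We need three facts.
\begin{enumerate}
\item[(i)] If everything is analytic and $M^\mu n_\mu$ is invertible,
there is a unique local analytic solution.
\item[(ii)] Suppose that the $M^\mu$ are symmetric, $M^\mu n_\mu$ is
definite, and $M^\mu k_\mu$ is invertible for all null $k\ne0$. Then
smooth data have a unique local smooth solution, which depends
continuously on them in the $C^\infty$ topology.
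\item[(iii)] If in addition $M^\mu k_\mu$ is definite for all
timelike $k$, then the data on an open set locally fix the solution
in its domain of dependence with respect to $g$.
\end{enumerate}
Fact (i) is the Cauchy-Kovalevskaya theorem. Fact (ii) needs an
argument, because the term $N^\mu\partial_\mu Z$ costs one derivative
in the elementary energy estimate.

We use the following standard result \cite{Taylor,Metivier}. Consider
a smooth quasilinear system
$\partial_t\mathbf U=\mathsf A^I\partial_I\mathbf U+f$. Suppose that
$\mathsf A^I\xi_I$ is self-adjoint for a positive inner product that
is smooth in $(x,\mathbf U,\xi)$ for $|\xi|=1$. Then the system is
locally well posed in the Sobolev spaces $H^s$, $s>5/2$, and higher
regularity persists. Linear systems of this kind obey an $L^2$ energy
estimate.

Choose coordinates with $\partial_t$ timelike, and write
Eq.~(\ref{model}) in first-order form for
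$\mathbf U=(X,\dot X,X_I,Z)$, with $\partial_tX=\dot X$ and
$\partial_tX_I=\partial_I\dot X$. The subspace
\begin{equation}
\mathcal V_\xi=\{X=0\ ,\ \ Z=0\ ,\ \ X_I\propto\xi_I\}
\end{equation}
is invariant under $\mathsf A^I\xi_I$. On it this matrix is
diagonalizable, and its eigenvalues are the two numbers $\tau_\pm$
for which $(\tau_\pm,\xi)$ is null. The quotient by $\mathcal V_\xi$
has coordinates $(X,X_I^\perp,Z)$, where $X_I^\perp$ is the part
transverse to $\xi$. There the matrix acts as
$0\oplus0\oplus[-(M^0)^{-1}M^I\xi_I]$. By hypothesis, neither
$\tau_+$ nor $\tau_-$ is an eigenvalue on the quotient. Hence they
are semisimple eigenvalues of constant multiplicity of the full
matrix, with smooth spectral projectors $\Pi_\pm$. The quadratic form
\begin{equation}
|\Pi_+\mathbf U|^2+|\Pi_-\mathbf U|^2+|X|^2+|X^\perp|^2
+|Z\cdot M^0Z|
\end{equation}
is positive definite and makes $\mathsf A^I\xi_I$ self-adjoint.
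Existence and continuity follow, after the data and the explicit
dependence on $x$ are cut off to constant values outside a small
ball.

The difference of two solutions satisfies a linear homogeneous system
of the form (\ref{model}). If its data vanish near the origin,
replace it by zero for $t<0$ and use $t+|\vec x|^2$ as a new time.
The hypotheses still hold near the origin, and the difference has
compact support on the new slices. So the energy estimate makes it
vanish; the same applies to the past. This proves local uniqueness.
In case (iii) the argument works across every spacelike hypersurface,
and sweeping the domain of dependence with such hypersurfaces proves
the claim.

\bigskip

We now bring Eqs.~(\ref{eom}) to the form (\ref{model}). As in the
harmonic reduction of general relativity \cite{CB}, impose
\begin{equation}
\cE_{\mu\nu}=\nabla_{(\mu}\Gamma_{\nu)}
-\tfrac12g_{\mu\nu}\nabla^\lambda\Gamma_\lambda\ ,\label{W1}
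\end{equation}
and add
\begin{equation}
\nabla^\mu\cD_\mu=\tfrac12\,\cE^\mu{}_\mu\ ,\qquad
\nabla^\mu\cS_{\mu\nu}+\nabla_\nu\cT=0\ .\label{W2}
\end{equation}
Equation (\ref{W1}) is a wave equation for the metric. For a general
variation, the principal symbol of $\cD_a$ is
$k_ar+\frac12(k_ah^b{}_b-k^bh_{ab})+\sigma_{ab}k^b$, and that of
$\cE^\mu{}_\mu$ is $k^2h^b{}_b-k^ak^bh_{ab}$. Those of $\cS_{ab}$ and
$\cT$ are $2k_{[a}\alpha_{b]}$ and $k^a\alpha_a$. Hence the symbols
of Eqs.~(\ref{W2}) are $k^2r$ and $k^2\alpha_a$.

Regard $\Box\Phi$ as a vector in field space and decompose it as in
Eq.~(\ref{var}). The fifteen equations (\ref{W1}) and (\ref{W2}) fix
its part $(h,r,\alpha)$. If $Z$ denotes its nine remaining
components, they are equivalent to
\begin{equation}
\Box\Phi=F_0(\Phi,\partial\Phi,Z)\ ,\label{R1}
\end{equation}
with $F_0$ affine in $Z$.

To obtain an equation for $Z$, apply $\Box$ to the components of
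$\cC$. Third derivatives appear only through $\partial_\mu\Box\Phi$,
so Eq.~(\ref{R1}) gives
\begin{equation}
\mathsf L\,\pi\,\Box\cC=\widetilde M^\mu\partial_\mu Z
-W(\Phi,\partial\Phi,\partial^2\Phi,Z)\ ,\qquad
\widetilde M^\mu k_\mu=\mathsf L\hat P(k)\ .\label{boxC}
\end{equation}
For regular analytic data we take $v=u_0$, $\mathsf L=1$ and
$M^\mu=\widetilde M^\mu$. For hyperbolic data we take $v=w$, the
matrix $\mathsf L$ of Eq.~(\ref{comb}), and $M^\mu$ equal to the
symmetric part of $\widetilde M^\mu$. In both cases we impose
\begin{equation}
M^\mu\partial_\mu Z=W\ .\label{R2}
\end{equation}
In the first case, Eq.~(\ref{inv}) gives the hypothesis of (i). In
the second, $M^\mu k_\mu=Q_k=\mathsf L\hat P(k)$ on $\Sigma$. Since
$Q_n$ is definite, $\mathsf L$ is invertible, and Eq.~(\ref{inv})
then gives the hypothesis of (ii). Causal data also satisfy that of
(iii).

Finally, replace $\partial_\mu\Phi$ in $F_0$, $M^\mu$ and $W$ with
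new unknowns $\Phi_\mu$, subject to
\begin{equation}
\Box\Phi_\mu+(\partial_\mu g^{\lambda\nu})\,\partial_\lambda\Phi_\nu
=\partial_\mu[F_0(\Phi,\Phi_\nu,Z)]\ .
\end{equation}
The resulting system has the form (\ref{model}) with
$X=(\Phi,\Phi_\mu)$. The difference $\Phi_\mu-\partial_\mu\Phi$ obeys
a homogeneous wave equation, so it vanishes if its data do.
Therefore Eqs.~(\ref{R1}) and (\ref{R2}) have a unique local solution
for given $(\Phi,\partial_t\Phi,Z)$ on $\Sigma$.

We take $(\Phi,\partial_t\Phi)$ from Section \ref{IV}, so that
$\cC=0$ and $\Gamma=0$ on $\Sigma$. There $\partial_tP$ equals
$\hat P(n)Z$ plus known terms. By Eq.~(\ref{inv}), exactly one
initial value of $Z$ gives $\partial_tP=0$, and we choose it.

\section{Propagation of the constraints}\label{VI}

It remains to prove that the solution just constructed satisfies
Eqs.~(\ref{eom}). Evaluate on it the quantities
\begin{equation}
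X'=(\Gamma,\ \cS,\ \cT,\ P)\ ,\qquad Z'=(d\cS,\ \cB,\ {*\cD})\ ,
\end{equation}
and note that $\cC=O(X',Z')$.

Each part of $X'$ obeys a wave equation. The divergence of
Eq.~(\ref{W1}), together with the Noether identity (\ref{noether}),
gives $\Box\Gamma=O(\Gamma,\partial\Gamma,\cC,\partial\cC)$. The
divergence and the curl of the second of Eqs.~(\ref{W2}) give
\begin{equation}
\nabla^\lambda\nabla_\lambda\cT=0\ ,\qquad
\nabla^\lambda\nabla_\lambda\cS_{\mu\nu}
=\nabla^\lambda(d\cS)_{\lambda\mu\nu}+O(\cS)\ .
\end{equation}
Equations (\ref{boxC}) and (\ref{R2}) imply
$\mathsf L\pi\Box\cC=(\widetilde M^\mu-M^\mu)\partial_\mu Z
=O(\cS,\cB)$. Since $\mathsf L$ is invertible,
$\Box P=O(\cC,\partial\cC)$.

Each part of $Z'$ is transported along $v$, because Cartan's formula
gives
\begin{equation}
\pounds_v\,d\cS=d(i_v\,d\cS)\ ,\qquad
\pounds_v\cB=d(i_v\cB)+i_v\,d\cB\ ,\qquad
\pounds_v{*\cD}=d(i_v{*\cD})+i_v\,d{*\cD}\ .
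\end{equation}
The forms in parentheses belong to $P$. Moreover $d\cB=O(P,\cB)$, and
$d{*\cD}=O(\Gamma,\partial\Gamma)$ by Eqs.~(\ref{W1}) and (\ref{W2}).
In all,
\begin{equation}
\Box X'=O(X',\partial X',Z',\partial Z')\ ,\qquad
v^\mu\partial_\mu Z'=O(X',\partial X',Z')\ .\label{sub}
\end{equation}
This is a linear homogeneous system of the form (\ref{model}), with
$M^\mu=v^\mu\mathbf 1$. Since $v$ is timelike, it satisfies the
hypotheses of (ii).

Its data vanish. We already have $X'=Z'=0$ and $\partial_tP=0$ on
$\Sigma$. As $\cS=\cT=0$ there, the constraints (\ref{c2}) say that
$\cE_{\mu\nu}n^\nu=0$. Equation (\ref{W1}) then yields
$\partial_t\Gamma=0$. Lastly, $d\cS=0$ and Eq.~(\ref{W2}) give on
$\Sigma$
\begin{equation}
n\wedge\partial_t\cS=0\ ,\qquad
n^\mu\partial_t\cS_{\mu\nu}+n_\nu\,\partial_t\cT=0\ ,
\end{equation}
which imply $\partial_t\cT=0$ and $\partial_t\cS=0$. Hence $X'=Z'=0$
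near $\Sigma$. So $\cC=0$, and $\cE=0$ by Eq.~(\ref{W1}).

Conversely, any solution of Eqs.~(\ref{eom}) with the given data can
be written in wave coordinates having $g_{00}=1$ and $g_{0I}=0$ on
$\Sigma$. It then satisfies Eqs.~(\ref{R1}) and (\ref{R2}), and its
initial values $(\Phi,\partial_t\Phi,Z)$ are those chosen above,
because they were uniquely determined. These values are smooth
functions of the data and finitely many of their derivatives. We have
proved the following result.

\medskip\noindent\textbf{Theorem.} \textit{Let $(\bar E^a,\psi,K)$ be
data for the Lagrangian (\ref{L}), with $\rho>0$, that satisfy the
constraints (\ref{c1}) and (\ref{c2}). Near each point of $\Sigma$:}
\begin{enumerate}
\item[(a)] \textit{Regular analytic data are induced by an analytic
solution $(E^a,\psi)$. It is unique among analytic solutions, up to
diffeomorphisms that fix $\Sigma$.}
\item[(b)] \textit{Hyperbolic smooth data are induced by a smooth
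solution, unique up to such diffeomorphisms. In wave coordinates it
depends continuously on the data in the $C^\infty$ topology.}
\item[(c)] \textit{For causal smooth data, the solution in the domain
of dependence of an open subset of $\Sigma$ is determined by the data
on that subset.}
\end{enumerate}

\section{Hyperbolicity and causality}\label{VII}

By Section \ref{IV}, to produce data of each kind it is enough to
exhibit one admissible jet of that kind. The values of $A^a$, $B^i$,
$d\theta^a$ and $d\rho$ at a point can be prescribed freely. Write
$\theta^{ab}=\theta^a\wedge\theta^b$ and take
\begin{gather}
B^i=0\ ,\qquad
A^a{}_b=\mathrm{diag}(\varepsilon,-p_1,-p_2,-p_3)\ ,\qquad
p_3=p_2\ ,\nonumber\\
d\theta^0=-(4c+p_1+p_2)\,\theta^{12}\ ,\qquad
d\theta^1=(c-\varepsilon+p_2)\,\theta^{20}\ ,\nonumber\\
d\theta^2=(c-\varepsilon+p_1)\,\theta^{01}+c\,\theta^{13}\ ,\qquad
d\theta^3=c\,\theta^{12}\ ,\label{family}
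\end{gather}
with $c\neq0$. The energy density is $\rho\varepsilon$ and the
pressures are $\rho p_I$. Here $\cS$, $\cB$ and $d\cB$ vanish, and
$\cD=0$ fixes $d\rho$. The conditions $d\cS=0$ and $\cT=0$ read
\begin{equation}
c\,(4\varepsilon-p_1-p_2)+\varepsilon(p_1+p_2)-p_1p_2=0\ ,\qquad
\varepsilon-p_1-2p_2=2m\cos\beta\ .\label{adm}
\end{equation}
The first one is homogeneous. If $m\neq0$, the second can be solved
for $\beta$ after multiplying $(\varepsilon,p_I,c)$ by a small
positive factor. This rescaling does not affect the three conditions
of Section \ref{III}, so we omit it below.

Equation (\ref{wq}) gives $w=c\,u_0$ and
$q^{ij}=c\,\mathrm{diag}(-4,1,1)$. Besides,
$H_{0I}=(\varepsilon-p_I)\sigma_{0I}$ and
$H_{IJ}=-(p_I+p_J)\sigma_{IJ}$, with no sums. Therefore
\begin{align}
\frac{Q_k(z,z)}{c}={}&k_0\Big[\sum_I(\varepsilon-p_I)\sigma_{0I}^2
-\sum_{I<J}(p_I+p_J)\sigma_{IJ}^2
-c\,(4\phi_0^2+\phi_1^2+\phi_2^2)\Big]\nonumber\\
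&-2\sum_{I,J}(\varepsilon-p_J)\,k_I\sigma_{IJ}\sigma_{0J}
+c\,\phi_0\,(2k_1\phi_1+2k_2\phi_2+k_3\phi_0)\ .\label{Qex}
\end{align}
In Eq.~(\ref{symbol}) the modes $\sigma$ and $\phi$ decouple, and the
equations for $\sigma$ are those of electromagnetic waves in a
uniaxial medium. If $p_2(p_1+p_2)\neq0$, the singular covectors with
$k_0\neq0$ lie on the three cones
\begin{gather}
k_0^2=\frac{p_2-\varepsilon}{p_1+p_2}\,k_1^2
+\frac{p_1-\varepsilon}{p_1+p_2}\,(k_2^2+k_3^2)\ ,\qquad
k_0^2=\frac{p_2-\varepsilon}{p_1+p_2}\,k_1^2
+\frac{p_2-\varepsilon}{2p_2}\,(k_2^2+k_3^2)\ ,\nonumber\\
4k_0^2=k_1^2+k_2^2+k_0k_3\ .\label{cones}
\end{gather}

The values $(\varepsilon,p_1,p_2,c)=(1,2,2,1)$ solve the first of
Eqs.~(\ref{adm}). Applying $2|xy|\le\frac12(x^2+4y^2)$ to the cross
terms of Eq.~(\ref{Qex}) gives
\begin{equation}
-Q_k(z,z)\ \ge\ \big(k_0-\tfrac34|\vec k|\big)
\Big[\sum_I\sigma_{0I}^2+4\sum_{I<J}\sigma_{IJ}^2
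+4\phi_0^2+\phi_1^2+\phi_2^2\Big]\ .
\end{equation}
This jet is causal. Hence \textit{for every $m\neq0$ there is a
non-empty open set of causal data with positive energy density}.

The values $(4,2,-3,-2/17)$ also solve that equation. For
$n=\theta^0$, all the coefficients in the first line of
Eq.~(\ref{Qex}) are positive. The first two cones have squared
principal speeds $7$, $2$ and $7/6$, so they do not meet the light
cone; neither does the third. This jet is hyperbolic, and
$\varepsilon>|p_I|$. Thus well-posedness also holds on an open set of
data obeying the dominant energy condition, although two modes are
superluminal there.

Lastly, $p_1=p_2=p\ne0$ and $c=-p/2$ solve that equation for any
$\varepsilon$. These jets are regular for $n=\theta^0$, since $p$ and
$q^{00}$ do not vanish. The choice $\varepsilon=3p$ shows that
regular data exist for $m=0$ as well. The first two cones become
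\begin{equation}
k_0^2=\frac{p-\varepsilon}{2p}\;|\vec k|^2\ .\label{speed}
\end{equation}
For $0<p<\varepsilon$ the frequencies are imaginary. Analytic
solutions through such jets exist by part (a), but the equations are
not hyperbolic on them.

\bigskip

The large pressures of the first example are unavoidable under our
causality condition. At any causal jet, $Q_k/k(w)$ has one sign
$\varsigma$ for all timelike and null $k$. Put $\phi=0$ in
Eq.~(\ref{Q}). If $\sigma_{ab}k^b=0$, then
$Q_k/k(w)=A(\sigma,\sigma)$. If instead $k\wedge H=0$, then
$Q_k/k(w)=-A(\sigma,\sigma)$.

Use the first relation with $k$ null and $\sigma=k\wedge e$, where
$e$ is a spacelike unit covector orthogonal to $k$. It gives
$\varsigma A_{ab}k^ak^b<0$ on the whole light cone. By Finsler's
lemma, $A_{ab}$ differs from a definite form by a multiple of
$\eta_{ab}$. So $A^a{}_b=\mathrm{diag}(\varepsilon,-p_I)$ in some
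orthonormal basis, and $\varsigma(\varepsilon+p_I)<0$. Now use the
second relation, with $k$ along the time axis of that basis and
$\sigma$ a boost along the axis $I$. It gives
$\varsigma(\varepsilon-p_I)>0$. Together,
\begin{equation}
-\varsigma\,p_I>|\varepsilon|\ ,\qquad I=1,2,3\ .\label{press}
\end{equation}
Thus causal jets violate the dominant energy condition. They also
have $A^a{}_a\neq0$, so they exist if and only if $m\neq0$.

\section{Conclusions}\label{VIII}

The Noether identities of TEGR are compatible with the canonical
energy-momentum tensor of a Dirac field as the source. The condition
(\ref{sym}) obtained in Refs.~\cite{OP1,OP2,Leclerc,Ferraro} is
correct, and it would overdetermine the spinor in a prescribed
tetrad. In the coupled theory it acts on the six components of the
tetrad that the metric leaves free. It brings the five integrability
conditions (\ref{hidden}), and Eq.~(\ref{sub}) shows that no others
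arise for regular data. A matter action therefore need not share all
the gauge symmetries of the gravitational action. On these data the
local Lorentz freedom of the tetrad disappears, and the theory has
seven dof. For every non-zero mass its Cauchy problem is well posed
and causal on a non-empty open set of data.

These results are local and classical, and they do not cover points
where $\rho$ vanishes or the data are characteristic. Nor do they
make minimal coupling a realistic description of fermions. The
equation $\cS=0$ does not contain $\kappa$, so the free Dirac theory
is not recovered when gravity is switched off. Causality has been
established only for the large pressures or tensions of
Eq.~(\ref{press}), and Eq.~(\ref{speed}) exhibits a loss of
hyperbolicity at ordinary positive pressures. We have not determined
the exact boundary of the well-posed region. There are thus good
dynamical reasons to prefer the Levi-Civita coupling, but Noether's
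second theorem does not force that choice.

\end{document}
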